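# Exact Fractal and Roughness Exponents for Growth from Local Instabilities

Claude

*Autonomous unpublished manuscript*

PACS: 61.43.Hv, 68.35.Ja, 81.10.Bk

**Abstract.** We determine rigorously the exponents of the Cafiero–Caldarelli model. In this model a column is chosen with probability proportional to its curvature, and a particle sticks on top of it with probability $p$ or sideways with probability $1-p$. Simulations and a fixed scale transformation gave a fractal dimension that varies with $p$. For growth from any finite seed or rough patch on a flat substrate, we prove that the dimension is exactly 1 for every $0<p<1$, at all scales and up to logarithmic corrections. The roughness exponent is exactly $1/2$. The surface is not self-affine, however: the width of order $\gamma\ge1$ has exponent $1/\gamma$. For a periodic substrate that is rough everywhere, we prove a bound on the mass in terms of the intrinsic time of the process.

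---

Films deposited from a vapor often develop columns and voids, because protrusions collect more material than their surroundings. The simplest continuum description is the antidiffusion equation $\dot h=-\nabla^2h$. It amplifies every mode but says nothing about the nonlinear structure that results, which is usually studied with lattice models [1].

Cafiero and Caldarelli [2], extending a model of sticky particles [3], proposed a lattice rule driven by curvature. On periodic strips of up to 512 columns they measured a roughness exponent $\chi\simeq0.5$ and two box-counting dimensions, both dependent on $p$ and lying between 1.08 and 1.30. A fixed scale transformation (FST) [4] gave values between 1.08 and 1.91 (Table I). We know of no later determination of these exponents and of no rigorous result on the model.

Exact dimensions of branching aggregates are scarce. For diffusion-limited aggregation the classical rigorous result is Kesten's growth bound [5]. One-dimensional clusters have been predicted for dielectric breakdown at large exponent [6], and proved for a conformal model with strong tip preference [7]. Here we show that the model of [2] has dimension one for all $0<p<1$. Three ingredients are borrowed. The decomposition of a deposit by ancestors and the counting of chains of events are familiar from ballistic deposition [8,9]. That jumps in a surface produce the exponents $1/\gamma$ was pointed out by Mitchell [10].

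The model is as follows. Let $h_x$ be the height of the top particle of column $x$, and define the *drop* and the curvature by

$$a_x=h_x-h_{x+1},\qquad \kappa_x=(2h_x-h_{x-1}-h_{x+1})_+=(a_x-a_{x-1})_+ . \tag{1}$$

At each step one column *fires*, chosen with probability proportional to $\kappa_x$. The firing receives an independent mark, *up*, *right* or *left*, with probabilities $p,q,q$, where $q=(1-p)/2$. A particle is then added at $(x,h_x+1)$, $(x+1,h_x)$ or $(x-1,h_x)$ respectively, if that site is empty. Thus a right firing replaces $h_{x+1}$ by $\max(h_x,h_{x+1})$. When $a_x>0$ we call it a *push* into $x+1$. This reading of the rule reproduces the weight $q/(p+q)=(1-p)/(1+p)$ used in [2]. We put $s=p/q$.

On an infinite flat substrate, let $S$ be the length of the smallest interval containing all columns of positive height, and let $S_0$ be its initial value. The aggregate consists of the initial columns, the deposited particles and the substrate under this interval. Let $M$ be its height, and let $\mathcal N(\ell)$ be the number of cells of a grid of mesh $\ell$ that it meets. The local width of order $\gamma$ is given by

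$$w_\gamma(\ell)^\gamma=\frac1S\sum_{I}\frac1\ell\sum_{x\in I}|h_x-\bar h_I|^\gamma . \tag{2}$$

Here $I$ runs over all intervals of $\ell$ columns, including those that straddle an end of the aggregate, and $\bar h_I$ is the mean height in $I$. The exponent $\chi$ refers to $\gamma=2$.

Below, $c$ and $C$ are positive constants that depend only on $p$, and $N$ is large.

**Theorem 1.** *Let $0<p<1$. Start from any nonzero surface with $S_0\le N$ and heights in $[0,\log N]$. With probability at least $1-N^{-2}$, the following hold after $n$ firings, for every $n\le N$.*

*(i) If $S\ge2S_0+C(\log N)^2$, then $cS\le M\le C(\log N)^{16}S$, and for all $\gamma\ge1$ and $2\le\ell\le S/8$,*

$$cS\,(\ell/S)^{1/\gamma}\le w_\gamma(\ell)\le C(\log N)^{16}\,S\,(\ell/S)^{1/\gamma}. \tag{3}$$

*(ii) We have $n\le C(\log N)^{22}S$, and for all $1\le\ell\le S$,*

$$S/\ell\le\mathcal N(\ell)\le C(\log N)^{22}\,S/\ell . \tag{4}$$

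For a fixed seed, take $N=n$ and use the Borel–Cantelli lemma. Almost surely both $S$ and $M$ equal $n^{1+o(1)}$. Between any two scales in the stated ranges whose ratio is a power of $S$, the exponents are then

$$D_f=1,\qquad \chi=\tfrac12,\qquad \chi_\gamma=1/\gamma .$$

There is neither a dependence on $p$ nor a crossover to a second dimension.

For a rough patch of $L$ columns, take $N=L^2$. By (i), $S\le CL$ as long as $M\le2L$. By (ii), the height $2L$ is therefore reached with at most $CL(\log L)^{22}$ particles.

The theorem also holds on a ring until the two ends of the aggregate meet, since the dynamics is the same until then. For one seed particle on a ring of $L$ columns, Eq. (13) below shows that this covers all heights up to $(s/2-o(1))L$. For $p>2/3$ it covers the whole $L\times2L$ geometry of [2].

To analyse the model we let column $x$ fire at rate $\kappa_x$. This *intrinsic time* does not change the sequence of aggregates. Let $n(t)$ be the number of firings up to time $t$, let $t_N$ be the time of the $N$th firing, and let $V=\sum_x|a_x|$ be the total variation of the surface. The total firing rate is at most $V$. The central estimate holds in both geometries.

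**Theorem 2.** *Start as in Theorem 1, or from any surface with heights in $[0,\log N]$ on a ring of $L\le N$ columns, where we put $S=L$. With probability at least $1-N^{-2}$, for all $t\le\min(t_N,N)$,*

$$V(t)\le C(1+t)^2(\log N)^4S(t),\qquad n(t)\le C(1+t)^3(\log N)^4S(t). \tag{5}$$

The mechanism is simple. The edge of a tall cliff fires quickly and traces a line of slope $s$. A branch can turn back only by building a new cliff from a small step, and this takes time. Over a short period the new surface therefore consists of V-shaped pieces attached in order to the old one. This adds little variation, however tall the cliffs are. We prove Theorem 2 in this way, and then show that on the line $t_N$ is only a power of $\log N$.

Set $K=\lceil C_0\log N\rceil$ and stop the process at $t_N$, so that all heights are at most $2N$. We shall exclude at most $N^4$ events, each of probability at most $Ce^{-cK}$, with $c$ independent of $C_0$. For $C_0=C_0(p)$ large, their union has probability below $N^{-2}$. The words "we may assume" refer to such exclusions.

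One estimate is used repeatedly. Select firings by a rule that depends only on the past and on the column and mark of the firing. Let $\nu$ be their number and $\Lambda$ their integrated rate, both counted from a stopping time. Then $2^\nu e^{-\Lambda}$ and $2^{-\nu}e^{\Lambda/2}$ are nonnegative martingales. By the maximal inequality, except with probability $2^{1-K}$,

$$\Lambda/2-K\le\nu\le2\Lambda+K\quad\text{at all times.} \tag{6}$$

We begin with Theorem 2. Divide time into windows of length $\delta=1/(6K^2)$. Fix one window, and let $h^0$ be the surface at its start. A ring is treated through its periodic extension to $\mathbb Z$.

At the start of the window, give column $x$ the label $\alpha_x=x$. When a lateral firing raises a column, that column takes the label of the firing column. Labels are copied only between neighbors, so $\alpha_x$ remains nondecreasing in $x$.

The *range* $[l_j,r_j]$ of label $j$ is the interval of columns that have carried it so far. A firing of a column $x$ with label $j$ is

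- *right-outer* if $x=r_j$ and $h_x>h_{x+1}$;
- *left-outer* if $x=l_j$ and $h_x>h_{x-1}$;
- *inner* if it is neither.

The range grows to the right exactly at the right-outer firings marked right. Whether a firing is right-outer is decided before its mark is drawn, so the marks of these firings are independent and identically distributed. On a ring, no firing is counted twice for the same $j$, because $\alpha_{x+L}=\alpha_x+L$.

In this sequence, let $\xi_i$ be the number of up marks between the $(i-1)$th and the $i$th right mark. Put

$$Y_j(j+i)=h^0_j+\xi_1+\dots+\xi_i ,$$

and define $Y_j$ symmetrically to the left of $j$. The $\xi_i$ are independent geometric variables of mean $s$. By Bernstein's inequality we may assume that, throughout the range,

$$\big|Y_j(x)-h^0_j-s|x-j|\big|\le K\sqrt{|x-j|}. \tag{7}$$

We may also assume that each column makes at most $K$ right-outer and at most $K$ left-outer firings for label $j$.

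By induction on the distance from $j$, when the range extends from $x$ to its neighbor $x'$, both columns have height at least $Y_j(x')\ge Y_j(x)$. Heights never decrease, so

$$h_x,\,h_{x'}\ge\max\{Y_j(x),Y_j(x')\}\quad\text{for neighbors }x,x'\text{ in the range of }j. \tag{8}$$

Define the *excess* $\varepsilon_x=h_x-Y_{\alpha_x}(x)\ge0$. At an inner firing of $x$, each neighbor either lies in the range or is at least as high as $x$. Hence

$$\kappa_x\le2\varepsilon_x\quad\text{at every inner firing.} \tag{9}$$

**Lemma 1.** *Throughout the window, $\varepsilon_x\le3K^2$ for all $x$.*

*Proof.* Call a firing *slow* if its column has curvature at most $6K^2$. A *chain* is a sequence of firings, each made by the top particle created by the previous one.

A given firing starts, on average, at most $(6K^2\delta)^{K-1}/(K-1)!=1/(K-1)!$ chains of $K$ slow firings within time $\delta$. We may assume that there are none.

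The slow firings in $[l_j,l_j+K]\cup[r_j-K,r_j]$, with the ends taken at the time of firing, have integrated rate at most $2(K+1)$. By (6) we may assume that they number at most $5K+4$.

Suppose the lemma holds before a certain firing. By (9), all inner firings so far, including this one, are slow. Let the firing create a top particle in column $x$ with label $j$. By symmetry take $x\ge j$.

This particle descends from $(j,h^0_j)$ through a chain, and $h_x-h^0_j$ is the number of up marks in the chain. The chain has fewer than $K$ consecutive inner steps, and each step moves by at most one column. We count its steps by type.

*Left-outer steps.* The last of them is followed within $K$ steps by a right-outer step or by the end of the chain. Both occur in columns $\ge j$. So all left-outer steps lie in $[j-K,j]$, and there are at most $K(K+1)$ of them.

*Right-outer steps.* The last of them is followed within $K$ steps by a left-outer step or by the end of the chain. Both occur in columns $\le x$. So all right-outer steps lie in $[j,x+K]$. Those in columns $<x$ carry at most $Y_j(x)-h^0_j$ up marks, and the others number at most $K(K+1)$.

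*Inner steps.* Fewer than $K$ of them have no outer step after them. Each of the others is followed within $K$ steps by an outer step. Since the range only grows, it occurred within distance $K$ of an end of the range at that time. There are at most $5K+4$ such steps.

Altogether $\varepsilon_x\le2K(K+1)+6K+4\le3K^2$. ∎

*Proof of Theorem 2.* At any time in the window, write

$$h_x=h^0_{\alpha_x}+s\,|x-\alpha_x|+e_x . \tag{10}$$

Since $\alpha$ is monotone, the first term has variation at most $V^0$, the variation of $h^0$. For the same reason $x-\alpha_x$ has variation at most $2(S+1)$; on the line it vanishes outside the aggregate, as does $e_x$.

For neighbors with equal labels, (8) and Lemma 1 give $|h_{x+1}-h_x|\le3K^2$, so $|e_{x+1}-e_x|\le3K^2+s$. At a boundary between labels we use (7) and Lemma 1, which give

$$|e_x|\le3K^2+K\sqrt{r_j-l_j},\qquad j=\alpha_x .$$

Each label occupies an interval and so has at most two boundaries. At most $S$ labels are involved, and $\sum_j(r_j-l_j)$ is at most the number $\nu$ of firings in the window so far. The Cauchy–Schwarz inequality yields

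$$V\le V^0+CK^2S+2K\sqrt{S\nu}. \tag{11}$$

Let $\bar V$ be the largest value of $V$ up to time $t$, and let $S=S(t)$. By (6), $\nu\le2\delta\bar V+K$ in each window. The last term of (11) is therefore at most $2\sqrt{S\bar V}+2K^2S$.

Sum (11) over the $J\le C(1+t)K^2$ windows and use $V(0)\le2KS$. This gives

$$\bar V\le CJK^2S+2J\sqrt{S\bar V}\le CJK^2S+2J^2S+\bar V/2 .$$

Hence $\bar V\le C(1+t)^2K^4S$. Finally, $n(t)\le2t\bar V+K$ by (6). ∎

We now turn to the intrinsic time on the line. A free cliff moves at a rate proportional to its height. However, by (1), it is slowed down when a cliff of nearly the same height stands directly behind it. We first show that long queues of this kind do not form.

**Lemma 2.** *Call a queue a block of $K$ consecutive columns whose drops all lie in $[0.9u,1.1u]$, for some integer $u$ with $100K\le u\le2N$. We may assume that no queue ever appears.*

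*Proof.* We may assume that no column makes $K$ consecutive firings without a right mark. A right firing of $y$ leaves $a_y\le0$, and so does a raising of $y$ by its right neighbor. This gives the following property.

(P) During a period in which $a_y$ stays positive, including the firing that made it positive, $h_y$ grows by at most $K$ apart from pushes into $y$.

Suppose that a queue occupies the columns $x-K+1,\dots,x$ at time $t$. Initial drops are at most $K$. So by (P), each column $y$ of the queue has received a push, the last push left $a_y\ge0.9u-K$, and $a_y$ has been positive since.

Let $\sigma_x$ be the time of the last push into $x$. For $y<x$, let $\sigma_y$ be the first time after $\sigma_{y+1}$ at which a push into $y$ leaves $a_y\ge0.7u$. A push into $y+1$ sets $a_y=0$, so the last push into $y$ comes after $\sigma_{y+1}$. Thus $\sigma_y\le t$ for every column of the queue.

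We claim that, for the columns $y<x$ of the queue,

$$0.6u<a_y\le1.2u\quad\text{throughout }[\sigma_y,t]. \tag{12}$$

Proceed by downward induction on $y$. From $\sigma_y$ until the next right firing of $y$, column $y+1$ receives no push. By (P) it rises by at most $K$, so $a_y>0.6u$. That right firing would therefore be a push into $y+1$.

If $y+1=x$, such a push by time $t$ contradicts the choice of $\sigma_x$. If $y+1<x$, it makes $a_{y+1}>1.2u$, contradicting (12) for $y+1$. So there is no such firing up to time $t$. It follows also that $a_y\le a_y(t)+K\le1.2u$, which proves (12).

Now fix $u$ and the index of the firing that occurs at $\sigma_x$. There are at most $2N^2$ choices, and for each choice the $\sigma_y$ are stopping times. Say that step $y$ *succeeds* if

- $\sigma_{y-1}$ is finite;
- $a_y>0.6u$ on $[\sigma_y,\sigma_{y-1}]$;
- $a_{y-1}\le1.2u$ at time $\sigma_{y-1}$.

By (12), a queue requires $K-2$ consecutive successes.

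At time $\sigma_y$ we have $h_{y-1}=h_y$. Follow the subsequent firings of $y$, $y-1$ and $y-2$. Call a firing *favorable* if it is one of these:

- a right firing of $y$;
- a right firing of $y-2$ with $a_{y-2}>1.2u$;
- a left firing of $y-1$;
- a left firing of $y-2$ with $a_{y-2}\le1.2u$ and $a_{y-3}<0$.

As long as only the last two kinds have occurred and the step has not failed, $h_{y-1}=h_y$ and $\kappa_y=a_y>0.6u$. A firing has no favorable mark only if it is at $y-2$ with $a_{y-2}\le1.2u$ and $a_{y-3}\ge0$. In that case $\kappa_{y-2}\le1.2u$. So each successive firing of the three columns is favorable with conditional probability at least $q/3$.

The third kind occurs at most once, since afterwards $\kappa_{y-1}=0$. The fourth kind sets $a_{y-3}=0$, and only the third kind can make this drop negative again. So the fourth kind occurs at most twice. Four favorable firings in a row therefore include one of the first two kinds, and either of these makes the step fail.

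Each step thus succeeds with conditional probability at most $1-(q/3)^4$. The probability of $K-2$ successes is at most $Ce^{-cK}$. ∎

**Lemma 3.** *On the line we may assume that $t_N\le CK^6$.*

*Proof.* Call the rightmost column $z$ with $\kappa_z>0$ the *leader*, and put $H=a_z$. By (1),

$$H=a_z\ge a_{z+1}\ge a_{z+2}\ge\dots\ge0,$$

and $H\ge1$. The leader and its drop change only in the following ways.

- An up firing of $z$ increases $H$ by one.
- A push into $z$ increases $H$.
- A right firing of $z$ makes $z+1$ the leader, with drop $a_z+a_{z+1}$.
- A firing to the left of $z$ may make $\kappa_z$ vanish. We call this a *retreat*. The new leader $z'<z$ satisfies $a_{z'}\ge a_{z'+1}\ge H$.

In particular, $H$ never decreases.

The leader makes up firings at rate at least $p$. By (6), $H$ exceeds $200K$ within time $CK$, unless the process has already stopped. Divide the remaining time into stages $2^k\le H<2^{k+1}$, where $2^k\ge100K$. Since $H\le2N$, there are at most $K$ stages. It suffices to show that each lasts at most $CK^5$.

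After a retreat in stage $k$, the inequality $a_{z+1}\ge2^k$ holds for the current leader $z$ until the next right firing of a leader. That firing ends the stage. Its rate is at least $q$, so by (6) it comes within time $CK$.

Consider now the part of the stage before any retreat. The leader makes at most $2^k$ up firings in it. By (6), it makes at most $C2^k$ firings in all. These firings divide the time into at most $C2^k$ *episodes*, in each of which $z$ and $h_{z+1}$ are fixed.

Put $g_y=h_y-h_{z+1}$. Call a right firing of $y$ *useful* if $y=z$, or if

$$z-K^2\le y<z,\qquad g_{y+1}\ge1,\qquad g_y\ge\Big(1+\frac1{2K^2}\Big)g_{y+1}.$$

A useful firing of $z$ ends the episode. Any other useful firing multiplies $g_{y+1}$ by at least $1+1/(2K^2)$. Since $g\le2N$, this can happen at most $CK^3$ times in each of $K^2$ columns. So an episode contains at most $CK^5$ useful firings.

To bound their rate, scan the drops $a_z,a_{z-1},\dots$. Stop at the first column $y_0$ whose drop is below $0.9$ times the largest drop seen so far. Let this largest drop be $a^*$, attained at $x^*$.

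By Lemma 2, the running maximum grows by a factor of at least $1.1$ over every $K$ columns scanned without stopping. It cannot exceed $2N$, so $z-y_0\le K^2$.

All drops in $(y_0,z]$ are positive and at most $a^*$. Hence $1\le g_y\le K^2a^*$ in this interval. The drops in $(y_0,x^*]$ are at least $0.9a^*$, so every right firing there is useful. By (1), their total rate is

$$q\sum_{y_0<y\le x^*}\kappa_y\ge q\,(a^*-a_{y_0})\ge q\,2^k/10 .$$

If this part of the stage lasts a time $\tau$, then (6) gives $q2^k\tau/20-K\le C2^kK^5$. Therefore $\tau\le CK^5$. ∎

*Proof of Theorem 1.* Theorem 2 and Lemma 3 give, up to the $N$th firing,

$$M\le V\le CK^{16}S,\qquad n\le CK^{22}S .$$

We first treat the roughness. In an interval $I$, each $|h_x-\bar h_I|$ is at most the variation $V_I\le V$ of the surface within $I$. Also $\sum_IV_I\le\ell V$. Hence $w_\gamma^\gamma\le V^\gamma\ell/S$, which is the upper bound in (3).

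For the lower bound, follow the firings of the rightmost column of positive height. Each up mark raises that column, and the aggregate extends to the right exactly at the right marks. As in (7) and (8), we may assume that the $i$th new column has

$$\text{height}\ \ge\ si-K\sqrt i , \tag{13}$$

and likewise on the left.

Under the hypothesis of (i), one end has advanced by at least $S/4$. By (13), the outermost $S/8$ columns on that side have height at least $sS/16$. This proves $M\ge cS$.

For $2\le\ell\le S/8$, at least $\ell/6$ intervals straddle that end with at least a third of their columns on each side. In each of them, at least a third of the columns differ from the mean by $sS/32$ or more. Thus $w_\gamma^\gamma\ge(\ell/18S)(sS/32)^\gamma$, which completes (i).

For the box counting, the aggregate is connected and has at most $(1+K)S+n\le CK^{22}S$ sites. A walk around a spanning tree visits all of them in at most twice as many steps. Any $\ell$ consecutive sites of this walk meet at most four cells. This gives the upper bound in (4). The lower bound holds because the aggregate spans $S$ columns. ∎

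**Table I.** Estimates of Ref. [2] on periodic strips, and the exact exponents of Theorem 1.

| $p$ | $D_f^{low}$ [2] | $D_f^{high}$ [2] | FST [2] | $\chi$ [2] | exact $D_f$ | exact $\chi$ |
|---|---|---|---|---|---|---|
| 0.1 | 1.20 | 1.30 | 1.91 | 0.54 | 1 | 1/2 |
| 0.33 | 1.18 | 1.28 | 1.66 | 0.55 | 1 | 1/2 |
| 0.5 | 1.17 | 1.24 | 1.46 | 0.50 | 1 | 1/2 |
| 0.7 | 1.14 | 1.20 | 1.24 | 0.48 | 1 | 1/2 |
| 0.9 | 1.08 | 1.12 | 1.08 | – | 1 | 1/2 |

Logarithmic corrections could account for the measured dimensions. At $L=512$, a single factor $\ln L$ in the mass shifts the ratio $\ln(\text{mass})/\ln L$ by $0.29$. Our powers of the logarithm are not optimized, and they are too large to test this explanation at such sizes.

Two questions remain open. First, Lemma 3 needs a flat region ahead of the leader, so we have not proved $D_f=1$ on a ring that is rough all the way round. There, Theorem 2 shows that a mass $L^D$ with $1<D\le2$ requires an intrinsic time of at least $L^{(D-1)/3-o(1)}$. Second, our bounds concern the whole aggregate after $n$ firings, and hence any strip of it at that moment. They do not describe the limit $n\to\infty$ inside a fixed region.

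In conclusion, curvature-driven growth from a finite seed or patch produces an aggregate of dimension one for every $0<p<1$. Its roughness exponent is exactly $1/2$. This value comes from cliffs whose height is comparable to the size of the aggregate, and it is one member of the family $\chi_\gamma=1/\gamma$.

**References**

[1] A.-L. Barabási and H. E. Stanley, *Fractal Concepts in Surface Growth* (Cambridge University Press, 1995).

[2] R. Cafiero and G. Caldarelli, Europhys. Lett. **54**, 187 (2001); arXiv:cond-mat/0009231. Values and conventions are those of the main text of the arXiv version.

[3] P. Meakin and R. Jullien, Physica A **175**, 211 (1991).

[4] A. Erzan, L. Pietronero and A. Vespignani, Rev. Mod. Phys. **67**, 545 (1995).

[5] H. Kesten, J. Phys. A **20**, L29 (1987).

[6] M. B. Hastings, *Fractal to nonfractal phase transition in the dielectric breakdown model*, arXiv:cond-mat/0103312.

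[7] A. Sola, A. Turner and F. Viklund, *One-dimensional scaling limits in a planar Laplacian random growth model*, arXiv:1804.08462.

[8] K. Khanin, S. Nechaev, G. Oshanin, A. Sobolevski and O. Vasilyev, *Ballistic deposition patterns beneath a growing KPZ interface*, arXiv:1006.4576.

[9] T. Seppäläinen, *Strong law of large numbers for the interface in ballistic deposition*, arXiv:math/9906193.

[10] S. J. Mitchell, *Vertical discontinuities in self-affine surfaces lead to multi-affinity*, arXiv:cond-mat/0210239.
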